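\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\al}{\alpha}
\newcommand{\Wa}{W_0^{\alpha,\infty}}

\title{A short proof of existence, uniqueness and moment bounds for reflected delay equations driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives an elementary proof of the theorem of Besal\'u and Rovira on delay equations with normal reflection driven by a fractional Brownian motion with Hurst parameter $H>1/2$. The solution is the value of a constant map, the $\lceil T/r\rceil$-th iterate of an operator of linear growth. It is therefore bounded by a polynomial in the H\"older norm of the noise, and moments of all orders follow with no additional hypothesis.
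\end{abstract}

\section{Introduction}

Fix a delay $r>0$, a horizon $T>0$ and an initial path $\eta:[-r,0]\to\R^d_+=[0,\infty)^d$. Let $W^H$ be an $m$-dimensional fractional Brownian motion with Hurst parameter $H>\frac12$ on a complete probability space $(\Omega,\mathcal F,\mathbb P)$. We study the equation
\begin{equation}\label{sde}
\begin{aligned}
X(t)&=\eta(0)+\int_0^t b(s,X)\dd s+\int_0^t\sigma(s,X(s-r))\dd W^H_s+Y(t),&&t\in[0,T],\\
X(t)&=\eta(t),&&t\in[-r,0].
\end{aligned}
\end{equation}
The drift may depend on the whole past of $X$, and the second integral is a Riemann--Stieltjes integral taken path by path. The regulator $Y$ keeps $X$ in $\R^d_+$. Precisely, for a continuous $z:[0,T]\to\R^d$ with $z(0)\in\R^d_+$, the Skorokhod map is given by
\[
(\Gamma z)^i(t)=z^i(t)+\max_{0\le s\le t}(z^i(s))^-,\qquad i=1,\dots,d,
\]
and the first line of \eqref{sde} means that $X=\Gamma Z$ on $[0,T]$, where $Z$ is the sum of the first three terms on its right-hand side.

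Besal\'u and Rovira \cite{BR} proved existence, uniqueness, H\"older regularity and finiteness of moments for \eqref{sde}, using the fractional calculus estimates of Nualart and R\u{a}\c{s}canu \cite{NR}. With M\'arquez-Carreras, they later treated $H\in(\frac13,\frac12)$ \cite{BMR1} and the existence of a density \cite{BMR2}. Chadad \cite{C} used an Euler scheme, again with fractional calculus, for scalar equations with a functional diffusion coefficient. Reflected equations without delay are studied in \cite{FR,FS}. There one must compare two reflected paths in a norm suited to the noise, and $\Gamma$ is not Lipschitz in H\"older norms \cite{FR}.

Our aim is a simpler proof of the theorem in \cite{BR}. Replace the noise integral by a given continuous path $h$. The resulting equation is solved by Picard iteration in the supremum norm; call its solution $Sh$. If $Ix$ denotes the noise integral along a path $x$, then \eqref{sde} becomes $x=Fx$ with $F=S\circ I$. Because of the delay, the iterate $F^M$ is constant for $M=\lceil T/r\rceil$, which gives existence and uniqueness. Moreover, $F$ has linear growth, with a constant that is affine in the H\"older norm of the noise. Applying this one estimate $M$ times gives both the regularity and the moments.

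The ingredients are classical. The constancy of $F^M$ is the method of steps, which is also the basis of \cite{BR,BMR1}. Those papers already treat the drift in the supremum norm and show that $\Gamma$ preserves H\"older continuity, and a scalar equation with given forcing is singled out in \cite{BMR2}. Polynomial a priori bounds for rough delay equations appear in \cite{GR}. What we add is an arrangement in which the construction of the solution is also its a priori estimate. This removes from the proof in \cite{BR} the fractional derivatives, the weighted norms, the fixed point theorem with two metrics, the study of the regulator in $\Wa$, the exponential a priori bound and Fernique's theorem. Apart from elementary analysis, we use only Young's inequality and Kolmogorov's continuity criterion.

Section~\ref{s2} contains the hypotheses and the theorem, and Section~\ref{s3} two preliminary estimates. The equation is solved for a fixed driving path in Section~\ref{s4} and for fractional Brownian motion in Section~\ref{s5}. Two elementary facts, on fixed points and on $\Gamma$, are proved in the Appendix.

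\section{Main results}\label{s2}

We use the maximum norm $|\cdot|$ on vectors and matrices. All paths are continuous, as they must be for $b(s,\cdot)$ to be defined. For a path $f$ on $[0,T]$ or $[-r,T]$, write $|f|_t=\sup_{s\le t}|f(s)|$. For $0<\lambda\le1$ and $0<\al<\frac12$, the spaces $C^\lambda(s,t)$ and $\Wa(s,t)$ are defined by the norms
\begin{align*}
\|f\|_{\lambda(s,t)}&=\sup_{s\le u\le t}|f(u)|+\sup_{s\le v<u\le t}\frac{|f(u)-f(v)|}{(u-v)^\lambda},\\
\|f\|_{\al,\infty(s,t)}&=\sup_{s\le u\le t}\Bigl(|f(u)|+\int_s^u\frac{|f(u)-f(v)|}{(u-v)^{1+\al}}\dd v\Bigr).
\end{align*}
We abbreviate $\|f\|_\lambda=\|f\|_{\lambda(0,T)}$ and $\|f\|_{\al,\infty}=\|f\|_{\al,\infty(-r,T)}$. The hypotheses on the coefficients are those of \cite{BR}.

\begin{itemize}
\item[(H1)] There are $\beta,M_0>0$ such that $\sigma:[0,T]\times\R^d\to\R^{d\times m}$ satisfies
\[
|\sigma(t,x)-\sigma(s,x')|\le M_0\bigl(|t-s|^\beta+|x-x'|\bigr).
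\]
\item[(H2)] The map $b:[0,T]\times C(-r,T;\R^d)\to\R^d$ is measurable. There are $L>0$, $\rho\ge2$, $b_0\in L^\rho(0,T)$ and constants $L_N$ such that
\[
|b(t,x)|\le L|x|_t+b_0(t),\qquad
|b(t,x)-b(t,x')|\le L_N|x-x'|_t\quad\text{if }|x|_T,|x'|_T\le N.
\]
\end{itemize}

\begin{theorem}\label{main}
Assume \textup{(H1)} with $\beta>1-H$, and \textup{(H2)}. Let $\al\in(1-H,\frac12)$ and $\eta\in\Wa(-r,0;\R^d_+)$. Then:
\begin{enumerate}
\item[(i)] almost surely, \eqref{sde} has exactly one solution $X$ in $\Wa(-r,T;\R^d)$, and
\[
X\in L^0\bigl(\Omega,\mathcal F,\mathbb P;\Wa(-r,T;\R^d)\bigr);
\]
\item[(ii)] $\E\|X\|_{\al,\infty}^p<\infty$ for every $p\ge1$;
\item[(iii)] almost surely, $X\in C^\mu(0,T;\R^d)$ with $\mu=\min\{1-\al,1-1/\rho\}$. In particular, $X\in C^{1-\al}(0,T;\R^d)$ if $\rho\ge1/\al$.
\end{enumerate}
\end{theorem}

Theorem 2.1 of \cite{BR} also assumes $\al<\beta$. For (ii), it assumes a bound $|\sigma(t,x)|\le K_0(1+|x|^\gamma)$ with $\gamma\in[0,1]$, and its proof uses $\al<(2-\gamma)/4$. None of these conditions is needed here. Its condition on $\rho$ is printed as $\rho\le1/\al$, while its proof takes $\rho=1/\al$. Parts (i) and (ii) above hold for every $\rho\ge2$. For the H\"older exponent $1-\al$, the printed inequality has to be reversed, as the following example shows.

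\begin{example}
Let $2\le\rho<1/\al$ and choose $q\in(\al,1/\rho)$. Take $d=1$, $\eta=0$, $\sigma=0$ and $b(t,x)=t^{-q}$ for $t>0$. Then (H1) and (H2) hold, but $X(t)=t^{1-q}/(1-q)$ is not in $C^{1-\al}(0,T)$.
\end{example}

\section{Preliminaries}\label{s3}

In Sections~\ref{s3} and~\ref{s4} we assume (H1) and (H2), and we fix $\al\in(0,\frac12)$ and $\eta\in\Wa(-r,0;\R^d_+)$. Set
\[
\kappa=\min\{\al,\beta\},\qquad \mu=\min\{1-\al,1-1/\rho\},
\]
and let $g\in C^\theta(0,T;\R^m)$ with $1-\kappa<\theta\le1$. Note that $\al<\frac12\le\mu<\theta$. The letter $C$ denotes constants that may depend on the exponents, the dimensions, $r$, $T$, $\eta$, $b$ and $\sigma$, but not on $g$ or on the paths being estimated.

\subsection{Comparison of norms}

The space $\Wa$ lies between two H\"older spaces (compare \cite{NR}). We include a proof, whose first part is an averaging argument of Campanato type.

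\begin{lemma}\label{norms}
Let $f\in C(-r,T;\R^d)$ and $\al<\lambda\le1$. Then
\[
\textup{(a)}\quad \|f\|_{\al(-r,T)}\le C\|f\|_{\al,\infty},
\qquad\quad
\textup{(b)}\quad \|f\|_{\al,\infty}\le\|f\|_{\al,\infty(-r,0)}+C\|f\|_\lambda .
\]
\end{lemma}

\begin{proof}
(a) Fix $s$, and for $t>s$ let $a(t)=\frac1{t-s}\int_s^tf(v)\dd v$. Then
\[
|f(t)-a(t)|\le\frac1{t-s}\int_s^t|f(t)-f(v)|\dd v\le\|f\|_{\al,\infty}(t-s)^\al .
\]
Since $a'(t)=(f(t)-a(t))/(t-s)$ and $a(s+)=f(s)$, integration gives $|a(t)-f(s)|\le\al^{-1}\|f\|_{\al,\infty}(t-s)^\al$. Add the two bounds.

(b) Only times $u>0$ in the supremum defining $\|f\|_{\al,\infty}$ need attention. For such $u$ and $-r\le v<u$,
\[
\frac{|f(u)-f(v)|}{(u-v)^{1+\al}}\le\|f\|_\lambda(u-v)^{\lambda-\al-1}+\mathbf 1_{\{v<0\}}\frac{|f(0)-f(v)|}{(-v)^{1+\al}} .
\]
Integrate in $v$ and use $|f(u)|\le\|f\|_\lambda$.
\end{proof}

\subsection{Riemann--Stieltjes integral}

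We use Young's inequality \cite{Y}: if $f\in C^\kappa(0,T)$, $g\in C^\theta(0,T)$ and $\kappa+\theta>1$, then $\int_s^tf\dd g$ exists as a limit of Riemann sums, and
\[
\Bigl|\int_s^tf\dd g-f(s)\bigl(g(t)-g(s)\bigr)\Bigr|\le C\|f\|_\kappa\|g\|_\theta(t-s)^{\kappa+\theta},\qquad 0\le s\le t\le T.
\]
In particular, $\|\int_0^\cdot f\dd g\|_\theta\le C\|f\|_\kappa\|g\|_\theta$.

\begin{proposition}\label{young}
For $x\in\Wa(-r,T;\R^d)$, the integral $Ix(t)=\int_0^t\sigma(s,x(s-r))\dd g_s$ exists for all $t\in[0,T]$, and
\[
\|Ix\|_\mu\le C\|g\|_\theta\bigl(1+\|x\|_{\al,\infty}\bigr).
\]
\end{proposition}

\begin{proof}
By (H1) and Lemma~\ref{norms}(a), $\|\sigma(\cdot,x(\cdot-r))\|_\kappa\le C(1+\|x\|_{\al,\infty})$. Apply Young's inequality and recall that $\mu<\theta$.
\end{proof}

\section{Deterministic integral equations}\label{s4}

Let $\cE$ be the set of continuous paths $[-r,T]\to\R^d$ that equal $\eta$ on $[-r,0]$, with the uniform distance. It is complete and contains $\bar\eta(t)=\eta(t\wedge0)$. Given $h\in C(0,T;\R^d)$ with $h(0)=0$, define $\Phi_h:\cE\to\cE$ by
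\[
\Phi_hx=\Gamma\Bigl(\eta(0)+\int_0^\cdot b(s,x)\dd s+h\Bigr)\quad\text{on }[0,T].
\]

\begin{lemma}\label{forced}
The map $\Phi_h$ has exactly one fixed point $Sh\in\cE$. Moreover:
\begin{enumerate}
\item[(a)] $S$ is continuous for the supremum norms, and if $h=h'$ on $[0,t]$, then $Sh=Sh'$ on $[-r,t]$;
\item[(b)] $\|Sh\|_\mu\le C(1+\|h\|_\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=2(|\bar\eta|_T+\|b_0\|_{L^1}+|h|_T)$. By (H2) and Lemma~\ref{sk}, for $t\in[0,T]$,
\begin{align}
|\Phi_hx|_t&\le A+2L\int_0^t|x|_s\dd s,\label{growth}\\
|\Phi_hx-\Phi_{h'}x'|_t&\le2|h-h'|_t+2L_N\int_0^t|x-x'|_s\dd s\qquad\text{if }|x|_T,|x'|_T\le N.\label{lip}
\end{align}
By \eqref{growth}, $\Phi_h$ maps the closed set
\[
K=\{x\in\cE:\ |x|_t\le Ae^{2Lt}\text{ for all }t\in[0,T]\},
\]
which contains $\bar\eta$, into itself. Iterating \eqref{lip} with $h'=h$ and $N=Ae^{2LT}$ shows that $\Phi_h^k$ is Lipschitz on $K$ with constant $(2L_NT)^k/k!$. This is less than $1$ for large $k$. By the contraction principle and Lemma~\ref{fix}, $\Phi_h$ has a fixed point $Sh\in K$. In particular,
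\begin{equation}\label{sup}
|Sh|_T\le C(1+|h|_T).
\end{equation}

If $x,x'\in\cE$ are any fixed points of $\Phi_h,\Phi_{h'}$ and $N\ge\max\{|x|_T,|x'|_T\}$, then \eqref{lip} and Gronwall's lemma give
\[
|x-x'|_t\le2e^{2L_NT}|h-h'|_t .
\]
This proves uniqueness and, together with \eqref{sup}, part (a).

Finally, by (H2) and H\"older's inequality,
\[
\int_s^t|b(u,Sh)|\dd u\le L|Sh|_T(t-s)+\|b_0\|_{L^\rho}(t-s)^{1-1/\rho}.
\]
With \eqref{sup}, this shows that $z=\eta(0)+\int_0^\cdot b(s,Sh)\dd s+h$ satisfies $\|z\|_\mu\le C(1+\|h\|_\mu)$. Since $Sh=\Gamma z$ on $[0,T]$, Lemma~\ref{sk} gives (b).
\end{proof}

The deterministic version of \eqref{sde} is
\begin{equation}\label{det}
x=\Gamma\Bigl(\eta(0)+\int_0^\cdot b(s,x)\dd s+\int_0^\cdot\sigma(s,x(s-r))\dd g_s\Bigr)\ \text{ on }[0,T],\qquad x=\eta\ \text{ on }[-r,0].
\end{equation}

\begin{theorem}\label{detthm}
Let $F=S\circ I$ and $M=\lceil T/r\rceil$. Equation \eqref{det} has exactly one solution in $\Wa(-r,T;\R^d)$, namely $x=F^M\bar\eta$, and
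\begin{equation}\label{poly}
\|x\|_{\al,\infty}+\|x\|_\mu\le C\bigl(1+\|g\|_\theta\bigr)^M .
\end{equation}
\end{theorem}

\begin{proof}
Let $V=\cE\cap\Wa(-r,T;\R^d)$. It contains $\bar\eta$ by Lemma~\ref{norms}(b). For $x\in V$, Proposition~\ref{young}, Lemma~\ref{forced}(b) and Lemma~\ref{norms}(b) with $\lambda=\mu$ give
\begin{equation}\label{step}
1+\|Fx\|_{\al,\infty}+\|Fx\|_\mu\le C\bigl(1+\|g\|_\theta\bigr)\bigl(1+\|x\|_{\al,\infty}\bigr).
\end{equation}
Thus $F$ maps $V$ into $V$. By Lemma~\ref{forced}, the solutions of \eqref{det} in $\Wa(-r,T;\R^d)$ are exactly the fixed points of $F$ in $V$.

Suppose that $x,x'\in V$ agree up to a time $t\ge0$. Then $Ix$ and $Ix'$ agree up to time $(t+r)\wedge T$, and so do $Fx$ and $Fx'$ by Lemma~\ref{forced}(a). All elements of $V$ agree up to time $0$, so $F^M$ is constant on $V$. Its value $F^M\bar\eta$ is its only fixed point, and hence, by Lemma~\ref{fix}, the only fixed point of $F$. Applying \eqref{step} $M$ times gives \eqref{poly}.
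\end{proof}

The degree in \eqref{poly} cannot be lowered in general. For $d=m=1$, $\eta=1$, $b=0$, $\sigma(t,x)=x$ and $g(t)=ct$ with $c>0$, the solution satisfies $x(T)=1+\sum_{k=1}^Mc^k(T-(k-1)r)^k/k!$. The bound concerns a fixed delay and gives no uniformity as $r\to0$.

\section{Stochastic integral equations}\label{s5}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\kappa=\min\{\al,\beta\}>1-H$, we can choose $\theta\in(1-\kappa,H)$. Kolmogorov's criterion \cite[Chapter I, Theorem 2.1]{RY} states that if a continuous process satisfies $\E|W_t-W_s|^q\le c|t-s|^{qH}$ and $\theta<H-1/q$, then its $\theta$-H\"older seminorm has a finite $q$-th moment. It applies to $W^H$ for all large $q$, and $W^H_0=0$. Hence $\|W^H\|_\theta$ has moments of all orders. We set $W^H=0$ on the null set where this norm is infinite.

Theorem~\ref{detthm} with $g=W^H(\omega)$ now gives the unique solution $X(\omega)$, and
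\[
\|X\|_{\al,\infty}+\|X\|_\mu\le C\bigl(1+\|W^H\|_\theta\bigr)^M .
\]
This proves (i), (ii) and (iii), once we know that $X$ is measurable.

We have $X=X_M$, where $X_0=\bar\eta$ and $X_{k+1}=S(IX_k)$. If $X_k$ is a random element of $\cE$, then each $IX_k(t)$ is a random variable, being a limit of Riemann sums. So $IX_k$ is a random element of $C(0,T;\R^d)$, and $X_{k+1}$ is a random element of $\cE$ because $S$ is continuous. Thus $X$ is measurable for the uniform topology.

Its values lie in the union of the compact sets $K_n=\{x\in\cE:\|x\|_\mu\le n\}$, so it suffices to check that each inclusion $K_n\to\Wa(-r,T;\R^d)$ is continuous. Fix $\lambda\in(\al,\mu)$. The difference $f$ of two elements of $K_n$ vanishes on $[-r,0]$, and $|f(t)-f(s)|\le\min\{2|f|_T,\,2n|t-s|^\mu\}$. Lemma~\ref{norms}(b) therefore gives
\[
\|f\|_{\al,\infty}\le C\|f\|_\lambda\le C\bigl(|f|_T+n^{\lambda/\mu}|f|_T^{1-\lambda/\mu}\bigr),
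\]
which is the required continuity.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}

Both facts below are standard.

\begin{lemma}\label{fix}
Let $G$ map a set into itself. If some iterate $G^k$ has exactly one fixed point $x$, then $x$ is also the only fixed point of $G$.
\end{lemma}

\begin{proof}
Since $G^k(Gx)=G(G^kx)=Gx$, we have $Gx=x$. Every fixed point of $G$ is fixed by $G^k$.
\end{proof}

\begin{lemma}\label{sk}
Let $z,z'\in C(0,T;\R^d)$ start in $\R^d_+$. For $t\in[0,T]$ and $0<\lambda\le1$,
\[
|\Gamma z-\Gamma z'|_t\le2|z-z'|_t,\qquad|\Gamma z|_t\le2|z|_t,\qquad\|\Gamma z\|_\lambda\le2\|z\|_\lambda .
\]
\end{lemma}

\begin{proof}
The negative part and the running maximum are $1$-Lipschitz for the supremum norm, which gives the first inequality. The second is the case $z'=0$. For $s<t$, take $z'=z(\cdot\wedge s)$. Then $\Gamma z'(t)=\Gamma z(s)$, so
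\[
|\Gamma z(t)-\Gamma z(s)|\le2\max_{s\le u\le t}|z(u)-z(s)|,
\]
and the third inequality follows.
\end{proof}

\end{document}
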